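\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\title{A short proof of the classification of descendant-homogeneous digraphs with tree descendant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\def\Age{{\rm Age}}
\def\C{\mathcal{C}}
\def\desc{{\rm desc}}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent Amato, Evans and Truss classified the countable descendant-homogeneous digraphs whose descendant sets are $q$-valent trees, for finite $q>1$. We give a short, self-contained proof of their theorem, in which embeddings are built one vertex at a time and no amalgams are formed. The same method yields a direct construction of the digraphs in the list.
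\end{abstract}

\section{Introduction}
\subsection{Background}

Descendant-homogeneity, introduced by Amato and Truss \cite{AT}, is a variant of the homogeneity of digraphs studied by Cherlin \cite{cherlin}. The partial isomorphisms which are required to extend to automorphisms are now those between sets consisting of all descendants of finitely many vertices. An early example is the highly arc-transitive digraph which Evans \cite{evans} built to answer a question from \cite{CPW}. Its descendant sets are binary trees, and the construction works equally for $q$-valent trees, giving a digraph $D_\infty$. Further digraphs $D_2,D_3,\ldots$ with the same descendant sets were found in \cite{AT}. Amato, Evans and Truss \cite{AET} then proved that there are no other countable examples with these descendant sets (Theorem \ref{main} below). The purpose of this paper is to give a simpler proof of that result.

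The main task is to embed a given finitely generated digraph $B$ in a descendant-homogeneous digraph $D$. In \cite{AET} this is done by adding one generator of $B$ at a time, together with its infinite tree of descendants. Amalgamation may identify vertices which ought to remain distinct, and most of the work there goes into preventing this. Both factors are enlarged, the base is enlarged by complements and by specially chosen predecessors, and the resulting amalgam is then analysed. The argument has to be modified for $D_\infty$.

We build the embedding in the opposite direction. Apart from finitely many vertices, $B$ is a disjoint union of trees, and this part embeds in the descendant set of a single vertex of $D$. The other vertices are then inserted singly, each after its successors. At every step we need only one unused common predecessor of $q$ given vertices, and counting shows that there is one. All the digraphs $D_n$, including $D_\infty$, are treated together.

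Several ingredients come from \cite{AET}, although no result of that paper is assumed here. The statement of Lemma \ref{fg} appears in its Section 2.2, where it is deduced from the index of a stabilizer; our proof is an elementary form of the Baire category argument. Lemma \ref{forest} is a special case of its Lemma 3.1. Common predecessors are also counted there, and its Lemma 3.2 extends an isomorphism over one layer of them in preparation for amalgamating. The new point is that repeated extension of this kind (Lemma \ref{extend}) replaces the amalgamation argument altogether.

The theorem is stated in Section 2 and proved in Section 3. Section 4, which is not needed for the proof, constructs the digraphs $D_n$ directly.

\subsection{Notation and Terminology}

Subdigraphs are always induced, and are identified with their vertex sets. If $(u,v)$ is an edge, then $v$ is a \emph{successor} of $u$ and $u$ is a \emph{predecessor} of $v$. A \emph{common predecessor} of a set is a predecessor of all of its members. We write $\desc^s(u)$ for the set of ends of directed paths of length $s$ from $u$. The \emph{descendant set} of $u$ is $\desc(u)=\bigcup_{s\geq0}\desc^s(u)$, and $\desc(X)=\bigcup_{x\in X}\desc(x)$. A set of vertices is \emph{independent} if its members have pairwise disjoint descendant sets.

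For $A\subseteq D$, the notation $A\leq D$ means that $\desc(A)=A$. Such an $A$ is \emph{finitely generated} if it equals $\desc(X)$ for a finite, possibly empty, set $X$. A \emph{$\leq$-embedding} $f:A\to D$ is an isomorphism onto some $f(A)\leq D$. Equivalently, it is an injection which maps the successor set of each vertex $u$ onto that of $f(u)$. A non-empty digraph $D$ is \emph{descendant-homogeneous} if each isomorphism between finitely generated $A,A'\leq D$ is the restriction of an automorphism of $D$.

Fix an integer $q>1$, and let $T$ be the rooted tree, directed away from its root, in which every vertex has $q$ successors. By a \emph{$T$-digraph} we mean one in which $\desc(u)\cong T$ for every vertex $u$. The following facts about $T$-digraphs are immediate.

\begin{enumerate}
\item[(F1)] There are no directed cycles, and the successors of any vertex form an independent $q$-set. In particular, the common predecessors of a $q$-set $P$ are the vertices whose successor set is exactly $P$.
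\item[(F2)] If $X$ is independent, then $\desc(X)$ consists of $|X|$ disjoint copies of $T$ with no edges between them. So a bijection between independent sets extends to an isomorphism between the subdigraphs they generate. As $q>1$, there are independent sets of every finite size in $T$.
\item[(F3)] In a finitely generated $T$-digraph each vertex has finitely many predecessors, since at most one lies in the descendant set of each generator.
\end{enumerate}

\section{Ages}
\subsection{The uniqueness lemma}

Let $\Age(D)$ be the class of digraphs isomorphic to some finitely generated $A\leq D$. From Fra\"{\i}ss\'e's theory we need only the usual back-and-forth argument (compare \cite[Section 7.1]{hodges}).

\begin{lemma}\label{unique}
Countable descendant-homogeneous digraphs $D$ and $D'$ with the same age are isomorphic.
\end{lemma}

\begin{proof}
Let $A\leq D$ be finitely generated, $f:A\to D'$ a $\leq$-embedding, and $b\in D$. There is a $\leq$-embedding $g:A\cup\desc(b)\to D'$, and the isomorphism $fg^{-1}:g(A)\to f(A)$ extends to an automorphism $h$ of $D'$. Then $hg$ extends $f$ to $A\cup\desc(b)$. The same holds with $D$ and $D'$ interchanged. Starting from the empty map, and extending alternately along enumerations of $D$ and $D'$, we obtain an isomorphism.
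\end{proof}

\subsection{The classification result}

Following \cite{AT,AET}, let $\C=\C_\infty$ be the class of finitely generated $T$-digraphs in which all the intersections $\desc(a)\cap\desc(b)$ are finitely generated. For finite $n\geq2$, let ${\cal T}_n$ be obtained from $T$ by replacing the root with $n$ vertices having the same successors as the root. The class $\C_n$ consists of the members of $\C$ into which ${\cal T}_n$ has no $\leq$-embedding.

By (F1), any $n$ common predecessors of a $q$-set generate a copy of ${\cal T}_n$. So for $1\leq m\leq\infty$, with the convention $\infty+1=\infty$,
\[
\C_{m+1}=\{B\in\C\mid \mbox{no $q$-set in $B$ has more than $m$ common predecessors}\}.
\]
For $2\leq n\leq\infty$, the digraph $D_n$ is the Fra\"{\i}ss\'e limit of $\C_n$, that is, the countable descendant-homogeneous digraph with age $\C_n$. It is unique by Lemma \ref{unique}. The theorem of Amato, Evans and Truss is as follows.

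\begin{theorem}[\cite{AET}]\label{main}
Every countable descendant-homogeneous $T$-digraph is isomorphic to $D_n$ for some $n\in\{2,3,\ldots,\infty\}$.
\end{theorem}

\section{Proof of the main theorem}

We shall compute the age of a countable descendant-homogeneous $T$-digraph. The first lemma shows that it is contained in $\C$, and the other two provide the embeddings.

\begin{lemma}\label{fg}
If $D$ is a countable descendant-homogeneous $T$-digraph and $a,b\in D$, then $\desc(a)\cap\desc(b)$ is finitely generated.
\end{lemma}

\begin{proof}
Say that a vertex $c$ \emph{splits} a vertex $v$ if $\desc(v)$ meets $\desc(c)$ but $v\notin\desc(c)$. Call a ray (an infinite directed path) \emph{generic} if no single vertex of $D$ splits all of its vertices.

There is a generic ray from $a$. To see this, list $D$ as $c_1,c_2,\ldots$ and put $v_0=a$. Choose $v_i$ to be a proper descendant of $v_{i-1}$, taking it in $\desc(c_i)$ whenever $\desc(v_{i-1})$ meets $\desc(c_i)$. Then $c_i$ does not split $v_i$, so the ray through $v_0,v_1,\ldots$ is generic. Now the automorphisms of the tree $\desc(a)$ act transitively on the rays from $a$, and they extend to automorphisms of $D$. Hence \emph{every} ray from $a$ is generic.

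Let $S$ be the set of vertices of $\desc(a)$ split by $b$. If $v\in S$, then the whole path from $a$ to $v$ lies in $S$. Since $S$ contains no ray from $a$, it is finite by K\"onig's lemma. On the path from $a$ to any vertex of $\desc(a)\cap\desc(b)$, the first vertex in $\desc(b)$ is either $a$ or a successor of a member of $S$. So there are only finitely many such first vertices, and they generate the intersection.
\end{proof}

\begin{lemma}\label{forest}
Every $B\in\C$ has a finite independent subset $X$ such that $B\setminus\desc(X)$ is finite.
\end{lemma}

\begin{proof}
We use induction on the number of generators, the empty digraph being trivial. Write $B=A\cup\desc(b)$, where $A\leq B$ has fewer generators. Then $A\in\C$; let $X'$ be a suitable set for $A$. The intersection $A\cap\desc(b)$ is finitely generated, so for some $N$ it is generated by vertices of depth at most $N$ in the tree $\desc(b)$. Put $Y=\desc^N(b)\setminus A$.

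No $y\in Y$ has a descendant in $A$. Otherwise the path from $b$ to that descendant would meet one of these generators no later than it meets $y$, giving $y\in A$. Thus $X=X'\cup Y$ is independent. A vertex of $B\setminus\desc(X)$ either lies in $A\setminus\desc(X')$ or has depth less than $N$ in $\desc(b)$, so there are finitely many.
\end{proof}

\begin{lemma}\label{extend}
Let $1\leq m\leq\infty$, and let $D$ be a $T$-digraph in which every independent $q$-set has exactly $m$ common predecessors. Suppose that $A\leq B\in\C_{m+1}$ and that $B\setminus A$ is finite. Then every $\leq$-embedding $f:A\to D$ extends to a $\leq$-embedding of $B$.
\end{lemma}

\begin{proof}
Suppose $A\neq B$. As $B\setminus A$ is finite and has no directed cycles, it contains a vertex $v$ whose successor set $P$ lies in $A$. Then $A\cup\{v\}\leq B$, and by induction on $|B\setminus A|$ it is enough to extend $f$ to $v$.

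The set $P$ has fewer than $m$ common predecessors in $A$. For finite $m$ this is because $v$ is a further one in $B$, and for $m=\infty$ it follows from (F3). So $f(P)$ has fewer than $m$ common predecessors in $f(A)$. But $f(P)$ is an independent $q$-set, so it has $m$ of them in $D$. Choose one outside $f(A)$ to be $f(v)$. The extended map is injective and takes successor sets onto successor sets, so it is a $\leq$-embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be a countable descendant-homogeneous $T$-digraph. By (F2), its automorphism group is transitive on independent $q$-sets. These therefore all have the same number $m$ of common predecessors, where $1\leq m\leq\infty$ by (F1). Other $q$-sets have none. Together with Lemma \ref{fg}, this gives $\Age(D)\subseteq\C_{m+1}$.

Conversely, let $B\in\C_{m+1}$ and take $X$ as in Lemma \ref{forest}. By (F2), there is a $\leq$-embedding of $\desc(X)$ into the descendant set of a vertex of $D$. By Lemma \ref{extend}, it extends to a $\leq$-embedding $B\to D$. Hence $\Age(D)=\C_{m+1}$, and $D\cong D_{m+1}$ by Lemma \ref{unique}.
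\end{proof}

\section{A direct construction}

The existence of the digraphs $D_n$, which is due to \cite{evans,AT}, was not used in computing the age above. We finish by showing that it too follows from our lemmas.

Fix $1\leq m\leq\infty$. Let $E_0$ be the disjoint union of countably infinitely many copies of $T$. Given $E_k$, form $E_{k+1}$ as follows: for each independent $q$-set $P$ in $E_k$, adjoin as many new vertices with successor set $P$ as are needed to bring its number of common predecessors up to $m$ (countably many if $m=\infty$). Then $E_k\leq E_{k+1}$, and $E=\bigcup_k E_k$ is a countable $T$-digraph in which every independent $q$-set has exactly $m$ common predecessors.

\begin{proposition}
The digraph $E$ is descendant-homogeneous and has age $\C_{m+1}$. Thus $E\cong D_{m+1}$.
\end{proposition}

\begin{proof}
If $v\in E_k$, then $\desc^k(v)\subseteq E_0$. So $\desc(v)$ is the union of a finite set and finitely many trees $\desc(x)$ with $x\in E_0$. Any two such trees are nested or disjoint. It follows that the intersection of two descendant sets is finitely generated, whence $\Age(E)\subseteq\C_{m+1}$. It also follows that a finitely generated subdigraph meets only finitely many components of $E_0$.

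Let $A\leq E$ be finitely generated, $f:A\to E$ a $\leq$-embedding, and $b\in E$. Put $B=A\cup\desc(b)$. The set $Y$ in the proof of Lemma \ref{forest} is finite and independent, $\desc(Y)$ is disjoint from $A$, and $B\setminus(A\cup\desc(Y))$ is finite. Extend $f$ by mapping the trees $\desc(y)$, for $y\in Y$, isomorphically onto distinct components of $E_0$ which miss $f(A)$. Then extend it to $B$ by Lemma \ref{extend}.

Going back and forth as in Lemma \ref{unique}, we conclude that $f$ extends to an automorphism of $E$. So $E$ is descendant-homogeneous, and the proof of Theorem \ref{main} shows that its age is $\C_{m+1}$.
\end{proof}

\end{document}
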